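# The anisotropic inverse Gauss curvature flow without symmetry: profile, blow-up set and sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study convex hypersurfaces in $\mathbb R^{n+1}$ expanding with speed $\psi(\nu)\mathcal K^{-\alpha}$, where $\alpha>1/n$, the anisotropy $\psi$ is any smooth positive function, and the initial convex body is arbitrary. The rescaled solution always converges to the solution $L$ of an $L_p$ Minkowski problem. For $\alpha<n$, which includes the inverse Gauss curvature flow, the unrescaled solution stays at bounded distance from the dilates of $L$. It then converges to infinity if and only if the origin is interior to $L$, and this fails for an open set of anisotropies. When the origin is interior we find the optimal rate of convergence. For surfaces moving with speed $1/\mathcal K$ it is the rate suggested by Schnürer.

## 1. Introduction

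Let $n\ge2$ and let $\psi\in C^\infty(\mathbb S^n)$ be positive. We consider the flow $\partial_tX=\psi(\nu)\mathcal K^{-\alpha}\nu$ of the boundaries of convex bodies $K_t\subset\mathbb R^{n+1}$, where $\mathcal K$ is the Gauss curvature. In terms of the support function $h(\cdot,t)$ of $K_t$ it reads
$$
h_t=\psi\,(\det A[h])^\alpha,\qquad A[h]=\nabla^2h+h\,\mathrm{Id}\quad\text{on }\mathbb S^n. \tag{1}
$$
Throughout, $m:=n\alpha>1$. This is the range in which solutions blow up at a finite time $T$. Put
$$
\lambda(t)=\big((m-1)(T-t)\big)^{-1/(m-1)},\qquad\text{so that }\lambda'=\lambda^m .
$$
We write $d_H$ for the Hausdorff distance.

### Previous results

The following results concern smooth, strictly convex initial data.

* Schnürer [S] treated $n=2$, $\alpha=1$, $\psi=1$. The surfaces converge to infinity, $\lambda^{-1}\partial K_t$ converges smoothly to the unit sphere, and $d_H(K_t,B_\lambda(Q))\le C(T-t)^{1/2}$ for some point $Q$. A linearization [S, §11] suggests that the best possible relative error is $(T-t)^5$, that is, a distance of order $(T-t)^4$.
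* After work of Q.-R. Li [Li], Gerhardt [Ge] extended the convergence to all dimensions and all isotropic speeds $F^{-m}$. Here $F$ is a symmetric, monotone, concave, 1-homogeneous curvature function vanishing on the boundary of the positive cone. This includes (1) with $\psi=1$.
* For Gerhardt's flows Scheuer [Sc] proved $d_H(K_t,B_\lambda(Q))\le C\lambda^{-m/2}$. His pinching estimate would allow any exponent below $m$. Kröner and Scheuer [KS] obtained the rate $\lambda^{-m/2}$ for more general $F$ and pinched initial data.
* These results use Aleksandrov reflection [CG], which is not available for general $\psi$. For anisotropic speeds, Bryan, Ivaki and Scheuer [BIS, Theorem 1] proved smooth convergence to a self-similar solution when $\alpha=1$, **$\psi$ is even and $K_0$ is origin-symmetric**. For $\alpha=1$ and general $\psi$ they showed that the solution exists until it becomes unbounded.

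For curves, which we do not consider, see Andrews [A2].

### New results

Put $p=1+1/\alpha\in(1,n+1)$ and $f=\psi^{-1/\alpha}$. By the solution of the $L_p$ Minkowski problem [CW, HLYZ], there is a unique convex body $L$ with $0\in L$ whose support function $\gamma$ and surface area measure $\sigma_L$ satisfy
$$
d\sigma_L=f\gamma^{p-1}\,du. \tag{2}
$$
The origin may lie on $\partial L$. Let $\Omega=\{\gamma>0\}\subset\mathbb S^n$.

A convex body is a compact convex set with nonempty interior. If $K_0$ is not smooth and strictly convex, *the solution* of (1) means the limit of the solutions starting from smooth, strictly convex approximations. Lemma 5 shows that it is well defined.

**Theorem 1.** *Let $n\geq 2$, $\alpha>1/n$, let $\psi$ be any smooth positive function, and let $K_0$ be any convex body. The solution of (1) exists on a finite maximal interval $[0,T)$, and the following statements hold.*

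**(a) Profile.** *There is $\delta=\delta(n,\alpha)>0$ such that $d_H(\lambda^{-1}K_t,L)\le C\lambda^{-\delta}$. On each compact subset of $\Omega$, $h$ is smooth for $t$ near $T$, $h/\lambda\to\gamma$ in $C^\infty$, and $A[\gamma]>0$.*

**(b) Blow-up set.** *If $\alpha<n$, in particular if $\alpha=1$, then*
$$d_H(K_t,\lambda(t)L)\le C\qquad\text{for all }t\in[0,T).$$
*Thus $h(u,t)\to\infty$ exactly for $u\in\Omega$, and $\partial K_t$ leaves every compact set if and only if $0\in\operatorname{int}L$.*

**(c) Sharp rate.** *Suppose $0\in\operatorname{int}L$, with $\alpha>1/n$ arbitrary. Let $-\mu_1$ be the largest negative eigenvalue of*
$$\mathcal Hz=\gamma\operatorname{tr}\big(A[\gamma]^{-1}A[z]\big).$$
*There are $Q\in\mathbb R^{n+1}$, $\varepsilon_0>0$ and a function $\phi$ with $\mathcal H\phi=-\mu_1\phi$ such that, in every $C^k(\mathbb S^n)$ as $t\uparrow T$,*
$$
h(u,t)=\lambda\gamma(u)+\langle Q,u\rangle+\lambda^{-\alpha\mu_1}\phi(u)+O(\lambda^{-\alpha\mu_1-\varepsilon_0}). \tag{3}
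$$
*For every such $\psi$ there are smooth, strictly convex initial bodies for which $\phi\ne0$.*

**(d) Incomplete blow-up occurs.** *For every $\alpha>1/n$ there is a nonempty $C^0$-open set of smooth positive $\psi$ for which every solution $h$ stays bounded on a fixed open spherical cap.*

Part (c) applies to every smooth, strictly convex Wulff shape with support function $\gamma>0$, by taking $\psi=\gamma(\det A[\gamma])^{-\alpha}$. It also applies to every even $\psi$, since then $L=-L$ by uniqueness. No symmetry or regularity of $K_0$ is required.

**Corollary 2.** *If $\psi=1$, then for every convex body $K_0$ there is a point $Q$ with*
$$d_H(K_t,B_\lambda(Q))\le C\lambda^{-m(n+2)/n},$$
*and the exponent is optimal. For $n=2$, $\alpha=1$ the bound is $C(T-t)^4$. The same upper bound holds for the smooth flows with speed $F^{-m}$, $m>1$, of [Ge] and [KS], normalized by $F(1,\dots,1)=1$.*

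The main theorem of [S] is the case $n=2$, $\alpha=1$, $\psi=1$ of (a), with smooth, strictly convex $K_0$. We do not decide whether the bound in (b) persists when $\alpha\ge n$ and $0\in\partial L$.

In place of reflection we use the deficit in Minkowski's inequality between $K_t$ and $L$. It decreases along the flow, and its dissipation controls the difference between the normalized speed and $\gamma$. For earlier uses of mixed-volume inequalities to obtain monotone quantities, see [A1].

## 2. Standard facts

A *smooth solution* always has $A[h]>0$. We write $x\asymp y$ if $x/y$ lies between positive constants, and $V$ for volume.

**Minkowski's inequality** [Sn, §7.2]. For convex bodies $K$ and $P$,
$$\int h_P\,d\sigma_K\ge(n+1)V(K)^{n/(n+1)}V(P)^{1/(n+1)},$$
with equality if $P=K$. For smooth, strictly convex $K$ we have $d\sigma_K=\det A[h_K]\,du$.

**Hilbert's theorem** (see [KM, §5]). Let $\gamma>0$ be smooth with $A[\gamma]>0$. Then $\mathcal H$ is elliptic and self-adjoint in $L^2(\gamma^{-1}\det A[\gamma]\,du)$. Its spectrum consists of:

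* the simple eigenvalue $n$, with eigenfunction $\gamma$;
* the eigenvalue $0$, whose eigenfunctions are the linear functions;
* negative eigenvalues $-\mu_1>-\mu_2>\cdots$.

**Small caps** ([BL]; see also [B]). Let $G\subset\mathbb R^n$ be a convex body. The union of all caps $G\cap H$ of volume at most $V_0$, where $H$ ranges over closed half-spaces, has volume at most
$$
C_n|G|^{(n-1)/(n+1)}V_0^{2/(n+1)}. \tag{4}
$$

**Interpolation.** For a family of functions bounded in every $C^j(\mathbb S^n)$, we have $\|z\|_{C^k}\le C_{k,\varepsilon}\|z\|_{L^2}^{1-\varepsilon}$ for all $k$ and all $\varepsilon\in(0,1)$.

**Charts.** Extend support functions 1-homogeneously. For $e\in\mathbb S^n$ and $x\in e^\perp$ put $v(x,t)=h(e+x,t)$ and $g(x)=\gamma(e+x)$. Then (1) and (2) become
$$
v_t=a\,(\det D^2v)^\alpha,\qquad \det D^2g=(g/a)^{1/\alpha},\qquad a=(1+|x|^2)^{\frac{1+\alpha(n+2)}2}\,\psi\Big(\frac{e+x}{|e+x|}\Big). \tag{5}
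$$
The second equation holds in the Aleksandrov sense. Its right side is continuous, so it also holds in the viscosity sense [Gu, Proposition 1.3.4].

## 3. Local estimates and existence

The flow commutes with translations, and so does Theorem 1 after changing $C$ and $Q$. We therefore assume $0\in\operatorname{int}K_0$. Constants may always depend on $n,\alpha,\psi$.

The first estimate below is of Tso type; compare [Ge, BIS]. The second is of Pogorelov type.

**Lemma 3.** *Let $h$ be a smooth solution on $[0,t_1]$ with $0<r\le h\le R$. Let $S=h_t$, and let $\kappa_{\max}$ be the largest eigenvalue of $A[h]^{-1}$. Then, with $C=C(r,R)$,*
$$tS\le C,\qquad \big(h(u,t)-h(u,0)\big)\,\kappa_{\max}(u,t)\le C .$$

*Proof.* Since $\frac d{dt}\min h\ge(\min\psi)(\min h)^m$, we have $t_1\le C(r)$. Write $A=A[h]$ and $b=A^{-1}$. Let $X=hu+\nabla h$ be the position vector, so that $|X|\le R$. Put
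$$\mathcal M=\frac1{\alpha S}\,\partial_t-b^{ij}\nabla_i\nabla_j .$$
The tensor $A_{ijk}=\nabla_kA_{ij}$ is totally symmetric. In an orthonormal frame $e_i$ we have
$$X_i=A_{ij}e_j,\qquad X_{ij}=A_{ijk}e_k-A_{ij}u,\qquad X_t=Su+\nabla S,$$
and $(\log S)_k=(\log\psi)_k+\alpha b^{ij}A_{ijk}$. Together with (1), these give
$$
\mathcal MS=S\operatorname{tr}b,\qquad \mathcal Mh=\tfrac1\alpha-n+h\operatorname{tr}b,\qquad \mathcal MX=\big(n+\tfrac1\alpha\big)u+\tfrac1\alpha\nabla\log\psi. \tag{6}
$$
In particular $|\mathcal MX|\le C$. At the point under consideration we take $b=\operatorname{diag}(\kappa_i)$ with $\kappa_1=\kappa_{\max}$. For a positive function $z$,
$$\mathcal M\log z=\frac{\mathcal Mz}z+\sum_i\kappa_i\frac{z_i^2}{z^2}.$$

*The speed.* Let $\varepsilon=1/(2R^2)$ and consider a maximum point of $\log(tS/h)+\varepsilon|X|^2/2$. There $t>0$ and $S_i/S=h_i/h-\varepsilon h_i/\kappa_i$, so
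$$\sum_i\kappa_i\Big(\frac{S_i^2}{S^2}-\frac{h_i^2}{h^2}\Big)\le\varepsilon^2R^2\operatorname{tr}A=\frac\varepsilon2\operatorname{tr}A .$$
Also $\mathcal M(|X|^2/2)=\langle X,\mathcal MX\rangle-\operatorname{tr}A$. Hence (6) yields
$$0\le\frac1{\alpha tS}+C-\frac\varepsilon2\operatorname{tr}A .$$
Either $tS\le1$ at this point, or $\operatorname{tr}A\le C$ and thus $S\le C$ there. In both cases the maximum is bounded, which proves the first estimate.

*The curvature.* Fix $e\in\mathbb S^n$ and put $\eta=\langle X,e\rangle-h(e,0)$. Then $\eta\le0$ at $t=0$, and
$$\eta\le R,\qquad|\mathcal M\eta|\le C,\qquad\kappa_i|\eta_i|\le1 .$$
Consider a positive maximum of $\eta\,\kappa_{\max}\exp(-Nh)$, where $N>0$ will be chosen below. As usual, we may replace $\kappa_{\max}$ by $b^{11}$, extending $e_1$ by radial parallel transport.

Let $Z=\sum_{i,j}\kappa_i\kappa_jA_{ij1}^2$. Then
$$\partial_tA_{11}=S_{11}+S\ge S(\log S)_{11}=S\Big((\log\psi)_{11}+\alpha\sum_i\kappa_iA_{ii;11}-\alpha Z\Big).$$
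On the sphere $A_{ii;11}=A_{11;ii}+A_{ii}-A_{11}\ge A_{11;ii}$. Thus $\mathcal MA_{11}\ge-C_0-Z$ with $C_0=C_0(\alpha,\psi)$, and
$$\mathcal Mb^{11}=-\kappa_1^2\,\mathcal MA_{11}-2\kappa_1^2Z\le\kappa_1^2(C_0-Z).$$
Put $y_i=(\log b^{11})_i=-\kappa_1A_{11i}$. Since $\kappa_1Z\ge\kappa_1y_1^2+2\sum_{i>1}\kappa_iy_i^2$, we get
$$\mathcal M\log b^{11}\le C_0\kappa_1-\sum_{i>1}\kappa_iy_i^2 .$$
At the maximum $y_i=Nh_i-\eta_i/\eta$, so $\kappa_i(\eta_i^2/\eta^2-y_i^2)\le2NR/\eta$. We use this for $i>1$, and $\kappa_1\eta_1^2\le1/\kappa_1$ for $i=1$. The result is
$$0\le\mathcal M\big(\log b^{11}+\log\eta-Nh\big)\le(C_0-Nr)\kappa_1+Nn+\frac{C+2nNR}\eta+\frac1{\kappa_1\eta^2}.$$
With $N=(C_0+1)/r$ this gives $\eta\kappa_1\le C+(\eta\kappa_1)^{-1}$ at the maximum. Hence $\eta\,\kappa_{\max}\le C$ everywhere, uniformly in $e$. Now take $e=u$. ∎

**Lemma 4.** *In the situation of Lemma 3, suppose that $t\ge\varepsilon$ and $h(u,t)-h(u,0)\ge\varepsilon$. Then at $(u,t)$ we have $C^{-1}\le A[h]\le C$, and all derivatives of $h$ are bounded. The bounds depend only on $r,R,\varepsilon$ and the order of the derivative.*

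*Proof.* By convexity and Lemma 3, $h$ is uniformly Lipschitz in space and time for $t\ge\varepsilon/2$. So the hypotheses hold with $\varepsilon/2$ on a backward cylinder of definite size. There $\kappa_{\max}\le C$ and $\det A\le C$, and hence $C^{-1}\le A\le C$.

The equation for $S$ in (6) is therefore uniformly parabolic, and $S$ is Hölder continuous by the Krylov–Safonov theorem. Caffarelli's interior estimate [C], applied to $\det D^2v=(v_t/a)^{1/\alpha}$ on each time slice, bounds a spatial Hölder norm of $D^2v$. Interpolation with $|v_t|\le C$ gives Hölder continuity of $D^2v$ in time. Parabolic Schauder estimates give the rest. ∎

For smooth, strictly convex $K_0$, standard parabolic theory gives a smooth solution on a maximal interval $[0,T)$, and we saw that $T<\infty$. If $h$ were bounded, Lemma 4 would apply on all of $\mathbb S^n\times[T/2,T)$ and the solution could be continued. Therefore
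$$
\max h(\cdot,t)\to\infty\quad\text{as }t\uparrow T. \tag{7}
$$

**Lemma 5.** *Let smooth, strictly convex bodies $K_0^j$ converge to a convex body $K_0$. Let $h^j$ be the corresponding solutions and $T_j$ their maximal times. Then $T_j\to T\in(0,\infty)$, and $h^j$ converges locally uniformly on $\mathbb S^n\times[0,T)$. The limits do not depend on the approximating sequence.*

*Proof.* If $h$ solves (1), so does $\rho h(u,\rho^{m-1}t)$. Given $\rho>1$, we have $K_0^j\subset\rho K_0^i$ for all large $i,j$. The comparison principle and (7) give
$$T_j\ge\rho^{1-m}T_i,\qquad h^j(\cdot,t)\le\rho\,h^i(\cdot,\rho^{m-1}t).$$
Thus $\log T_j$ is a Cauchy sequence. Fixing one large $i$ shows that the $h^j$ are eventually uniformly bounded on each compact subinterval of $[0,T)$.

On such an interval, the bound $t\,h^i_t\le C$ of Lemma 3 turns the second inequality into $h^j\le h^i+C(\rho-1)$, for $\rho$ near $1$. So $(h^j)$ is uniformly Cauchy there. Interlacing two approximating sequences proves independence. ∎

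In Sections 4 and 5 we work with smooth solutions satisfying $0<r\le h(\cdot,0)\le R$. **All constants depend on the initial body only through $r$ and $R$.** By Lemma 5, the estimates for $h-\lambda\gamma$ and the local derivative bounds then pass to arbitrary convex initial bodies.

## 4. The Minkowski deficit: proof of (a)

Let $d\omega=f\,du/\big((n+1)V(L)\big)$. By (2), $\int\gamma^p\,d\omega=1$. Define
$$W=\Big(\frac{V(K_t)}{V(L)}\Big)^{1/(n+1)},\qquad s=\int_0^tW^m\,dt',\qquad q=\partial_sh=\frac{h_t}{W^m}.$$
Since $m(p-1)=n$, equation (1) says that $\det A[h]=fW^nq^{p-1}$. The formulas for the volume and its first variation, and Minkowski's inequality, give
$$
\int hq^{p-1}d\omega=W,\qquad \frac{dW}{ds}=\int q^p\,d\omega,\qquad\int\gamma q^{p-1}d\omega\ge1. \tag{8}
$$
Minkowski's inequality with the two bodies exchanged shows that
$$E:=\int h\gamma^{p-1}d\omega-W\ge0 .$$
Put
$$\xi=q^{p-1}-\gamma^{p-1},\qquad\Delta=(q-\gamma)\,\xi\ge0,\qquad D=\int\Delta\,d\omega .$$
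By (8),
$$
-\frac{dE}{ds}=\int\big(q^p-q\gamma^{p-1}\big)d\omega=D+\Big(\int\gamma q^{p-1}d\omega-1\Big)\ge D. \tag{9}
$$
In particular $E\le C$ and $\int D\,ds\le C$.

Let $k=\max(p,2)$. Since $q\geq 0$ and $\gamma$ is bounded, we have the elementary inequality $\Delta\ge c\min(|q-\gamma|^k,|q-\gamma|)$. Hence
$$|q-\gamma|\le\varepsilon+C\varepsilon^{1-k}\Delta\qquad\text{for }0<\varepsilon\le1 .$$
Set $w=h-s\gamma$, so that $\partial_sw=q-\gamma$. Integrating over $\mathbb S^n\times[0,s]$ with $\varepsilon=(1+s)^{-1/k}$ gives
$$\|w\|_{L^1}\le C(1+s)^{1-1/k}.$$

A nonnegative support function dominates $\langle x,\cdot\rangle_+$ for every point $x$ of the body. So its maximum and its Lipschitz constant are at most $C\|h\|_{L^1}$, which here is at most $C(1+s)$. By (7), it follows that $s\to\infty$ as $t\uparrow T$. Interpolating between the $L^1$ bound and the Lipschitz bound for $w$ gives
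$$
\|w\|_\infty\le C(1+s)^{1-\delta},\qquad\delta=\frac1{k(n+1)}. \tag{10}
$$
Consequently $W\asymp1+s$, and $W/s=1+O(s^{-\delta})$ for $s\ge1$. Since
$$
\lambda^{1-m}=(m-1)(T-t)=(m-1)\int_s^\infty W^{-m}\,ds', \tag{11}
$$
the same two statements hold for $\lambda$. This proves $\|h/\lambda-\gamma\|_\infty\le C\lambda^{-\delta}$.

Now let $\Sigma\subset\Omega$ be compact and fix $x_0\in\operatorname{int}L$. Let $t_0$ be a time at which $\lambda_0=\lambda(t_0)$ is large. Consider the solution
$$\hat h(u,t)=\lambda_0^{-1}h(u,t_0+\lambda_0^{1-m}t)-\langle x_0,u\rangle,\qquad0\le t\le\frac{1-2^{1-m}}{m-1}.$$
This is the interval on which $\lambda$ doubles. By the estimate just proved, $\hat h$ lies between fixed positive constants. Its total increase is $\gamma+O(\lambda_0^{-\delta})$, which is bounded below by a positive constant on $\Sigma$. Lemma 4, applied at the final time, gives a number $\lambda_\Sigma$ such that
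$$
C_\Sigma^{-1}\le A[h/\lambda]\le C_\Sigma,\qquad|\nabla^j(h/\lambda)|\le C_{\Sigma,j}\qquad\text{on }\Sigma\text{ whenever }\lambda\ge\lambda_\Sigma. \tag{12}
$$
The remaining assertions of (a) follow from the Arzelà–Ascoli theorem. ∎

## 5. Bounded distance: proof of (b)

Assume $\alpha<n$. This is equivalent to
$$\varepsilon_1:=\frac{np}{n+1}-1>0 .$$

If $\Omega=\mathbb S^n$, put $U=\emptyset$. Otherwise $0\in\partial L$. In that case choose a ball $B_{2c}(x_0)\subset L$, so that $x_0\ne0$, and put $U=\{u:\langle x_0,u\rangle<-c\}$. In the chart centred at $e=-x_0/|x_0|$, the cap $U$ is a bounded ball $B$. Outside $U$ we have $\gamma\ge\langle x_0,u\rangle+2c\ge c$.

In both cases, $\Sigma=\mathbb S^n\setminus U$ is a compact subset of $\Omega$.

### Step 1. The weight $\gamma^{p-2}$ is integrable on $\Omega$

We claim that
$$
\int_{\{0<\gamma\le\eta\}}\gamma^{p-2}\,d\omega\le C\eta^{\varepsilon_1}\qquad(0<\eta\le1). \tag{13}
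$$
We may assume that $U\neq\emptyset$ and that $\eta$ is small. Then $G=\{g\le\eta\}$ is a convex body contained in $B$.

Let $\eta/2<g(x)\le\eta$ and let $\zeta$ be a subgradient of $g$ at $x$. Since $\min g=0$, we have $\zeta\ne0$. On the cap
$$P=G\cap\{x':\langle\zeta,x'-x\rangle\ge0\}$$
we have $\eta/2\le g\le\eta$. So $\det D^2g\ge c\,\eta^{p-1}$ on $P$, by (5).

Suppose $|P|>0$. By John's lemma, after a volume-preserving affine map $P$ contains a ball of radius $\rho=c|P|^{1/n}$. On the concentric ball of half the radius, all subgradients of $g$ have length at most $C\eta/\rho$. Estimating the Monge–Ampère measure of that ball from both sides gives $\eta^{p-1}\rho^n\le C(\eta/\rho)^n$. Therefore
$$|P|\le C\eta^{(n+1-p)/2}.$$
Since $x\in P$, estimate (4) yields
$$|\{\eta/2<g\le\eta\}|\le C\eta^{(n+1-p)/(n+1)}.$$
The integral of $g^{p-2}$ over this shell is thus at most $C\eta^{\varepsilon_1}$. On $B$ we have $g\asymp\gamma$ and $dx\asymp d\omega$, so summing over dyadic shells proves (13).

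We can now define the finite quantities
$$I(s)=\int_\Omega\gamma^{p-2}w^2\,d\omega,\qquad J(s)^2=1+\sup_{[0,s]}I,\qquad M(s)=1+\sup_{[0,s]}\|w\|_\infty .$$

### Step 2. We have $M\le CJ$

By (10), the claim is clear on any bounded range of $s$. Fix $s_1\ge1$ and write $J=J(s_1)$. Since $W-s=\int w\gamma^{p-1}d\omega-E$, the Cauchy–Schwarz inequality gives
$$
|W-s|\le CJ\quad\text{on }[0,s_1]. \tag{14}
$$
Let $\Lambda(t)$ be the solution of $\Lambda'=\Lambda^m$ that equals $s_1$ when $s=s_1$. Then
$$\Lambda^{1-m}=s_1^{1-m}+(m-1)\int_s^{s_1}W^{-m}\,ds' .$$
If $W$ is replaced by $s'$, the right side becomes $s^{1-m}$. For $1\le s\le s_1$, (14) and $W\asymp s$ therefore give $\Lambda\asymp s$ and $|\Lambda^{1-m}-s^{1-m}|\le CJs^{-m}$. Hence
$$
|\Lambda-s|\le CJ. \tag{15}
$$
It remains to bound $y=h-\Lambda\gamma$ by $CJ$ for $1\le s\le s_1$.

*On $\Sigma$.* Let $\Sigma'\subset\Omega$ be a compact neighbourhood of $\Sigma$. By (15), $\|y\|_{L^2(\Sigma')}\le CJ$. On $\Sigma'$ both $h$ and $\Lambda\gamma$ are smooth solutions of (1). Subtracting the equations and using the time $\tau=\log\lambda$, we get
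$$y_\tau=a^{ij}(y_{ij}+y\delta_{ij}).$$
Here $a^{ij}$ is the average of the derivative of $\psi\det^\alpha$ over the segment from $A[\Lambda\gamma/\lambda]$ to $A[h/\lambda]$. By (12) and $\Lambda\asymp\lambda$, this equation is uniformly parabolic for $\lambda\ge\lambda_{\Sigma'}$.

The local maximum principle [Lb, Chapter VII] bounds $|y|$ on a backward cylinder by its $L^2$ norm on a larger backward cylinder. Thus $|y|\le CJ$ on $\Sigma$, except possibly on a bounded initial range of $s$, where $|y|\le C$ anyway.

*On $U$.* Let $\varepsilon>0$. Suppose that $v-\Lambda g-\varepsilon t$ attains its maximum over $\bar B\times\{1\le s\le s_1\}$ at a point off the parabolic boundary. There $v_t\ge\Lambda^mg+\varepsilon$. On the other hand, $v$ plus a constant touches $\Lambda g$ from below at that point. The viscosity form of (5) gives $a(\det D^2v)^\alpha\le\Lambda^mg$, a contradiction.

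The same argument applies to the minimum of $v-\Lambda g+\varepsilon t$. Letting $\varepsilon\to0$, we see that $|v-\Lambda g|$ is bounded by its values on the parabolic boundary, which are at most $CJ$. This completes Step 2.

### Step 3. The quantity $I$ is almost decreasing

By (8),
$$\int w\xi\,d\omega=-E-s\Big(\int\gamma q^{p-1}d\omega-1\Big)\le-E .$$
On $\{\gamma=0\}$ we have $w\xi=hq^{p-1}\ge0$. Hence
$$
\int_\Omega w\xi\,d\omega\le-E\le0. \tag{16}
$$

Put $\theta=(p-1)/p$ if $p>2$, and $\theta=2/3$ if $p\le2$. In both cases $1/2<\theta<1$. On $\Omega$ we have
$$
|\xi|\le C(\gamma^{p-2}\Delta)^{1/2}+C\Delta^\theta,\qquad\big|\xi-(p-1)\gamma^{p-2}(q-\gamma)\big|\le C\,\frac\Delta\gamma, \tag{17}
$$
where the term $\Delta^\theta$ is not needed if $p\le2$. Indeed, by homogeneity it suffices to take $\gamma=1$. The inequalities then follow from $\Delta\asymp(q-1)^2$ for $0\le q\le2$ and $\Delta\asymp q^p$ for $q\ge2$.

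By (13), (16), (17) and Hölder's inequality, $E\le CM(D^{1/2}+D^\theta)$. If $D\le1$, this gives $D\ge cE^2/M^2$. If $D>1$, the same inequality holds because $E\le C$ and $M\ge1$. So (9) yields $-E'\ge cE^2/M^2$. Since $M$ is nondecreasing, integration gives
$$
\int_s^\infty D\,ds'\le E(s)\le\frac{CM(s)^2}s. \tag{18}
$$

For $0<\eta\le1$ put $I_\eta=\int_{\{\gamma>\eta\}}\gamma^{p-2}w^2\,d\omega$. By (13), $0\le I-I_\eta\le CM^2\eta^{\varepsilon_1}$. Using (17), (16) and (13), we obtain
$$
\begin{aligned}
\frac{p-1}2\,\frac{dI_\eta}{ds}&\le\int_{\{\gamma>\eta\}}w\xi\,d\omega+\frac{CMD}\eta\\
&\le M\int_{\{0<\gamma\le\eta\}}|\xi|\,d\omega+\frac{CMD}\eta\\
&\le CM\Big(\eta^{\varepsilon_1/2}D^{1/2}+D^\theta+\frac D\eta\Big).
\end{aligned}
$$
Let $1\le s\le s'\le2s$ and write $M=M(s')$. Integrating over $[s,s']$ and using (18) and Hölder's inequality, we find
$$I(s')\le I(s)+CM^2\Big(\eta^{\varepsilon_1/2}+\Big(\frac Ms\Big)^{2\theta-1}+\frac M{s\eta}\Big).$$
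By (10), $M/s\le Cs^{-\delta}$. Choose $\eta=s^{-\delta/2}$ and apply Step 2. For some $\delta'>0$,
$$I(s')\le I(s)+Cs^{-\delta'}J(s')^2 .$$

Summing over dyadic intervals starting at $s_0\ge1$ gives
$$J(s)^2\le J(s_0)^2+Cs_0^{-\delta'}J(s)^2\qquad(s\ge s_0).$$
Fix $s_0$ so that $Cs_0^{-\delta'}\le1/2$. By (10) and (13), $J(s_0)\le C$. So $J$ is bounded, and by Step 2 so is $M$.

Now (14) gives $|W-s|\le C$, and (11) gives $|\lambda-s|\le C$, exactly as in (15). Therefore $|h-\lambda\gamma|\le C$, which is (b). ∎

## 6. The sharp rate: proof of (c) and of Corollary 2

Let $\gamma>0$ be smooth with $A[\gamma]>0$. Let $\Phi(u,A)$ be smooth for $A>0$ and homogeneous of degree $m=n\alpha$ in $A$. Assume that $\Phi(u,A[\gamma])=\gamma$, and that the linearization of $h\mapsto\Phi(u,A[h])$ at $\gamma$ is $\alpha\mathcal H$. By (a), this holds for $\Phi=\psi\det^\alpha$ when $0\in\operatorname{int}L$.

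For a solution of $h_t=\Phi(u,A[h])$ put
$$z=h/\lambda-\gamma,\qquad\tau=\log\lambda,\qquad\beta=1+\alpha\mu_1 .$$
Let $\|\cdot\|$ be the $L^2$ norm of Hilbert's theorem. Let $P_+,P_0,P_-$ be the spectral projections of $\mathcal H$ for its positive, zero and negative eigenvalues. Let $P_1$ be the projection for the eigenvalue $-\mu_1$.

**Lemma 6.** *Suppose that for $\tau\ge\tau_0$ the function $z$ is bounded in every $C^k$ and $A[\gamma+z]\ge c>0$. Suppose also that, for some $\varepsilon\in(0,1]$ and $\vartheta>0$,*
$$\|z(\tau)\|\le C(\varepsilon e^{-\beta\tau})^\vartheta,\qquad\|P_-z(\tau_0)\|\le C\varepsilon .$$
*Then (3) holds, and $\phi=e^{\beta\tau_0}P_1z(\tau_0)+O(\varepsilon^{3/2})$. The implied constant depends only on $\Phi$, $\gamma$, $\vartheta$, the assumed bounds and a bound for $|\tau_0|$.*

*Proof.* Put $\rho=\varepsilon e^{-\beta\tau}$ and $y=z-P_0z$. Since $A[z]=A[y]$, Taylor's formula gives
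$$z_\tau=(\alpha\mathcal H-1)z+\mathcal N,\qquad\|\mathcal N\|\le C\|y\|_{C^2}^2 .$$
Because $z$ is bounded, Duhamel's formula yields
$$P_+z(\tau)=-\int_\tau^\infty e^{(m-1)(\tau-\tau')}P_+\mathcal N\,d\tau',$$
$$\|P_-z(\tau)\|\le C\rho+\int_{\tau_0}^\tau e^{-\beta(\tau-\tau')}\|\mathcal N\|\,d\tau' .$$
Suppose $\|y\|\le C\rho^\vartheta$. By interpolation, $\|\mathcal N\|\le C\rho^{\vartheta'}$ for every $0<\vartheta'<2\vartheta$. If also $\vartheta'<1$, the two formulas give $\|y\|\le C\rho^{\vartheta'}$. After finitely many such steps we reach
$$\|\mathcal N\|\le C\rho^{3/2}.$$

It follows that $P_+z=O(\rho^{3/2})$. Moreover,
$$(e^\tau P_0z)_\tau=e^\tau P_0\mathcal N,\qquad(e^{\beta\tau}P_1z)_\tau=e^{\beta\tau}P_1\mathcal N,$$
and both right sides are integrable since $\beta>1$. Hence
$$P_0z=e^{-\tau}\langle Q,\cdot\rangle+O(\rho^{3/2}),\qquad P_1z=e^{-\beta\tau}\phi+O(\rho^{3/2}),$$
with $\phi$ as stated. By Duhamel's formula again, $\|(P_--P_1)z\|=O(e^{-\beta'\tau})$ for every $\beta'<\min(3\beta/2,\,1+\alpha\mu_2)$, and this minimum exceeds $\beta$.

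So $z-e^{-\tau}\langle Q,\cdot\rangle-e^{-\beta\tau}\phi$ decays in $L^2$ with an exponent larger than $\beta$. It is bounded in every $C^k$, so interpolation gives (3). ∎

*Proof of (c).* By (a), and (12) with $\Sigma=\mathbb S^n$, Lemma 6 applies with $\varepsilon=1$ and $\tau_0$ large. This proves (3).

For sharpness, fix $\phi_0\ne0$ with $\mathcal H\phi_0=-\mu_1\phi_0$, and take $h(\cdot,0)=\gamma+\varepsilon\phi_0$ with $\varepsilon>0$ small. Compare $h$ with the solutions $\lambda_\pm(t)\gamma$ that start from $(1\pm C\varepsilon)\gamma$. This gives
$$T=\frac1{m-1}+O(\varepsilon),\qquad\lambda(0)=1+O(\varepsilon),\qquad\lambda_\pm^{1-m}=\lambda^{1-m}+O(\varepsilon).$$
Therefore $|z|\le C\varepsilon\lambda^{m-1}$ as long as $\varepsilon\lambda^{m-1}$ is small. By (a), $|z|\le C\lambda^{-\delta}$ uniformly in $\varepsilon$, so the former bound in fact holds at all times. A weighted geometric mean of the two bounds gives $|z|\le C(\varepsilon\lambda^{-\beta})^\vartheta$ for a small fixed $\vartheta>0$.

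The $C^k$ bounds and the lower bound for $A[\gamma+z]$ are uniform in $\varepsilon$. For $\lambda\ge\lambda_{\mathbb S^n}$ this is (12). For smaller $\lambda$ it follows from smooth dependence on the initial data. Finally, with $\tau_0=\log\lambda(0)$ we have $P_-z(\tau_0)=\varepsilon\phi_0/\lambda(0)$.

Lemma 6 now gives $\phi=\varepsilon\phi_0+O(\varepsilon^{3/2})$, which is nonzero for small $\varepsilon$. ∎

*Proof of Corollary 2.* For $\psi=1$ we have $\gamma=1$, and $\mathcal H$ is the spherical Laplacian plus $n$. So $\mu_1=2(n+1)-n=n+2$ and $\alpha\mu_1=m(n+2)/n$. Part (c) gives the bound and its optimality.

For the flows of [Ge] and [KS], take $\Phi(A)=F(A^{-1})^{-m}$. By symmetry and homogeneity, its linearization at $\gamma=1$ is $\frac mn\mathcal H$. Those papers prove that $h/\lambda\to1$ smoothly and that $|h-\lambda|\le C$; see [Ge, Theorem 1.2 and Lemma 3.5] and [KS, §6]. Hence Lemma 6 applies with $\varepsilon=1$. ∎

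## 7. Incomplete blow-up: proof of (d)

Fix a chart. Let $U_\rho$ be the spherical cap corresponding to the ball $B_\rho=\{|x|<\rho\}$. For small $\varepsilon>0$, consider the smooth functions $f=\psi^{-1/\alpha}$ satisfying
$$f>\varepsilon\ \text{ on }\mathbb S^n,\qquad f>1\ \text{ on }\overline{U_2},\qquad f<2\varepsilon\ \text{ on }\mathbb S^n\setminus U_3 .$$
These conditions define a nonempty $C^0$-open set of anisotropies. In this section $c$ and $C$ depend only on $n$ and $\alpha$.

We first show that $\Gamma=\max\gamma$ is small. Let $P$ be the intersection of the unit ball with the cone polar to $U_3$. It is a convex body, and $h_P=0$ on $U_3$. By (2) and Minkowski's inequality,
$$V(L)^{n/(n+1)}\le C\int h_Pf\gamma^{p-1}du\le C\varepsilon\Gamma^{p-1}.$$
On the other hand, $(n+1)V(L)=\int f\gamma^p\,du\ge c\,\varepsilon\Gamma^p$. Combining the two inequalities gives
$$
\Gamma^{n+1-p}\le C\varepsilon. \tag{19}
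$$

Next we use a barrier of the kind familiar from localization in degenerate diffusion. Since $m>1$, there is an integer $k\ge3$ with $\alpha(nk-n-1)\ge k$. The function
$$\chi=c_0(|x|^2-1)_+^k$$
is convex and $C^2$. On $B_2$ we have $\det D^2\chi\le Cc_0^n(|x|^2-1)_+^{nk-n-1}$. Also $a\le C$ on $B_2$, because $\psi<1$ on $U_2$. For a small fixed $c_0=c_0(n,\alpha)$ it follows that
$$a(\det D^2\chi)^\alpha\le Cc_0^{m-1}\chi\le\chi\quad\text{on }B_2 .$$
Thus $\lambda\chi$ is a supersolution of the first equation in (5).

By (19), for small $\varepsilon$ we have $g<\chi$ on $\partial B_2$. Let $h$ be a smooth solution. By (a), $v\le\lambda\chi+C'$ on the parabolic boundary of $B_2\times[0,T)$, where $C'$ depends only on $n,\alpha,\psi,r,R$. The comparison principle extends this inequality to $B_2\times[0,T)$.

Since $\chi=0$ on $B_1$, we get $v\le C'$ there. By Lemma 5, the same bound holds for arbitrary convex initial bodies. As $h$ is nondecreasing in $t$, it stays bounded on $U_1$. This completes the proof of Theorem 1. ∎
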